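# The exact range of the shadowing lemma for group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osipov and Tikhomirov proved that an action of a finitely generated virtually nilpotent group is topologically Anosov as soon as one element is. We determine exactly the pairs of finitely generated groups $K\le G$ for which the topological Anosov property always passes from $K$ to $G$. It follows that every finitely generated group embeds in one satisfying the Osipov–Tikhomirov theorem, while among linear groups and virtually solvable groups only the virtually nilpotent ones satisfy it. For linear actions and actions on nilmanifolds we go beyond this criterion: one Anosov element suffices for all groups of subexponential growth and for higher-rank simple lattices. In particular, the standard action of $SL_n(\mathbb Z)$ on $\mathbb T^n$ has the shadowing property for $n\ge3$.

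## 1. Introduction

Throughout, $G$ is a group with a finite symmetric generating set $S$. It acts on a metric space $(\Omega,d)$ by uniformly continuous homeomorphisms $f_h$. We use the definitions of [OT].

- A *trajectory* is a family $(f_h(x))_{h\in G}$. A *$\delta$-pseudotrajectory* is a family $(y_h)_{h\in G}$ with $d(y_{sh},f_s(y_h))<\delta$ for all $s\in S$, $h\in G$.
- The action has *shadowing on $V$* if for each $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-pseudotrajectory in $V$ admits $x\in\Omega$ with $d(y_h,f_h(x))<\varepsilon$ for all $h$. This does not depend on $S$ [OT, Proposition 1].
- It is *expansive on $U$* if, for some $\Delta>0$, any two trajectories in $U$ that are everywhere less than $\Delta$ apart coincide.
- It is *topologically Anosov for $(U,V)$* if it has shadowing on $V$, is expansive on $U$, and $U$ contains the $\eta$-neighbourhood of $V$ for some $\eta>0$.

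If no pair is mentioned, then $U=V=\Omega$. For a single map, these terms refer to the cyclic group it generates.

We say that **$G$ satisfies the shadowing lemma** if every action of $G$ in which some $f_g$ is topologically Anosov for a pair $(U,V)$ is itself topologically Anosov for $(U,V)$.

### Previous results

Pilyugin and Tikhomirov [PT] treated abelian groups. Osipov and Tikhomirov proved that virtually nilpotent groups satisfy the shadowing lemma [OT, Theorem 1]. Their main step is that the topological Anosov property passes from a finitely generated normal subgroup to the whole group [OT, Lemma 1]. They gave counterexamples for nonabelian free groups and for $BS(1,n)$, $n\ge2$.

Chung and Lee [CL] deduced topological stability in the virtually nilpotent case. Meyerovitch [Me] proved shadowing for a class of expansive algebraic actions that includes the principal ones. Bhattacharya [Bh] found an expansive algebraic action of a polycyclic group without shadowing. To my knowledge, the two results of [OT] have remained the strongest general results deducing shadowing from an element or a subgroup.

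In a related direction, Brown, Rodriguez Hertz and Wang [BRW] proved global rigidity of Anosov actions of higher-rank lattices on nilmanifolds, assuming that the action lifts to the universal cover.

### New results

**Definition.** Let $K\le H\le G$. We call $H$ *$K$-closed* if
$$[K:K\cap xHx^{-1}]<\infty\quad\Longrightarrow\quad x\in H .$$
Equivalently, $\{H\}$ is the only finite $K$-orbit in $G/H$. We say that $K$ *controls* $G$ if $G$ is the only $K$-closed subgroup.

Thus a subgroup $H\ni g$ is $\langle g\rangle$-closed exactly when
$$x^{-1}g^kx\in H\text{ for some }k\ge1\quad\Longrightarrow\quad x\in H. \tag{1}$$

**Theorem A.** *For finitely generated groups $K\le G$, the following are equivalent.*

1. *$K$ controls $G$.*
2. *Every action of $G$ whose restriction to $K$ is topologically Anosov for a pair $(U,V)$ is topologically Anosov for $(U,V)$.*

*In particular, $G$ satisfies the shadowing lemma if and only if there is no transitive $G$-set with more than one point on which some element of $G$ has exactly one periodic point.*

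Commensurated subgroups control $G$. So do subnormal subgroups, because a $K$-closed subgroup containing $K'\ge K$ also contains the normalizer of $K'$. Hence Theorem A contains [OT, Lemma 1]. The next theorem contains [OT, Theorem 1] and gives a converse.

**Theorem B.**

1. *Suppose that for each $s\in S$ there are $k_1,\dots,k_r\ge1$ with $[s,g^{k_1},\dots,g^{k_r}]\in\langle g\rangle$. Then $\langle g\rangle$ controls $G$. Consequently, $G$ satisfies the shadowing lemma whenever it has a locally nilpotent normal subgroup with torsion quotient.*
2. *If $A$ is any finitely generated group and $B$ is an infinite finitely generated torsion group, then the restricted wreath product $A\wr B$ satisfies the shadowing lemma.*
3. *Suppose $G$ is linear over some field, or virtually solvable. Then $G$ satisfies the shadowing lemma if and only if it is virtually nilpotent. If $G$ is virtually solvable and not virtually nilpotent, it has a linear action on some $\mathbb R^m$ with a hyperbolic element and without shadowing.*

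For the classical examples of hyperbolic dynamics, the conclusion holds even for some groups that fail the criterion of Theorem A. By a *higher-rank lattice* we mean a lattice in a connected linear simple Lie group of real rank at least $2$.

**Theorem C.** *Let $G$ be a higher-rank lattice, or a finitely generated group with no free subsemigroup on two generators (for example, any group of subexponential growth).*

1. *Every linear action of $G$ on $\mathbb R^m$ with a hyperbolic element is topologically Anosov.*
2. *Let $G$ act by homeomorphisms on a compact nilmanifold $M$. Suppose that some $f_g$ is an Anosov diffeomorphism, or that $M$ is a torus and some $f_g$ is topologically Anosov. Then the action is topologically Anosov. Moreover, it is topologically conjugate to an affine action and has a finite orbit.*

Thus $SL_n(\mathbb Z)$ has shadowing on $\mathbb R^n$ and on $\mathbb T^n$ for $n\ge3$. Nonabelian free subgroups of $SL_2(\mathbb Z)$ do not [OT, Theorems 3 and 4].

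Theorem C needs no lifting hypothesis, so it also removes that hypothesis from the smooth rigidity theorem of [BRW] for these lattices.

**Corollary D.** *A $C^\infty$ action of a higher-rank lattice on a compact nilmanifold with an Anosov element is, on a finite-index subgroup, $C^\infty$ conjugate to an action by automorphisms.*

*Proof.* For actions that lift to the universal cover, this is [BRW, Theorem 1.7]. By Theorem C, a finite-index subgroup fixes a point, so its action lifts. This subgroup contains a power of the Anosov element. ∎

The necessity in Theorem A concerns the setting of [OT], with arbitrary metric spaces and pairs $(U,V)$. I do not claim that the criterion remains necessary if only compact spaces, or only $V=\Omega$, are allowed.

## 2. Proof of Theorem A

Let $G$ act on $\Omega^G$, and give $\Omega^G$ a possibly infinite distance, by
$$(ay)_h=f_a(y_{a^{-1}h}),\qquad D(y,z)=\sup_{h\in G}d(y_h,z_h).$$
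Each $a\in G$ is uniformly continuous for $D$. The fixed points of $G$ are exactly the trajectories. A $\delta$-pseudotrajectory satisfies $D(sy,y)\le\delta$ for $s\in S$.

We begin by shadowing along cosets, as in [OT].

**Lemma 1.** *Suppose a finitely generated subgroup $K$ has shadowing on $V$, but $G$ does not. Then there are $y^n\in V^G$ and $p^n\in\Omega^G$ such that each $p^n$ is fixed by $K$ but not by $G$, and*
$$D(ap^n,y^n)\to0\quad\text{for every }a\in G. \tag{2}$$

*Proof.* Choose $\varepsilon>0$ and $\frac1n$-pseudotrajectories $y^n\in V^G$ that cannot be $\varepsilon$-shadowed. We have
$$D(asy^n,y^n)\le D(asy^n,ay^n)+D(ay^n,y^n).$$
Uniform continuity and induction on word length therefore give $D(ay^n,y^n)\to0$ for every $a$.

Choose representatives $q$ of the cosets $Kq$. The families $(y^n_{kq})_{k\in K}$ are $\delta_n$-pseudotrajectories of $K$, where $\delta_n\to0$ independently of $q$. So for large $n$ they are $\varepsilon_n$-shadowed by points $x^n_q$, where $\varepsilon_n\to0$ independently of $q$.

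Put $p^n_{kq}=f_k(x^n_q)$. Then $p^n$ is fixed by $K$ and $D(p^n,y^n)\le\varepsilon_n$, which gives (2). Once $\varepsilon_n<\varepsilon$, the family $p^n$ cannot be a trajectory. Discard the finitely many other $n$. ∎

### Sufficiency

Suppose $K$ controls $G$ and is topologically Anosov for $(U,V)$, with constants $\eta,\Delta$. Expansivity passes from $K$ to $G$. Suppose that shadowing does not, and take $y^n,p^n$ from Lemma 1. The set
$$H=\{a\in G:\ ap^n=p^n\text{ for all sufficiently large }n\}$$
is a subgroup containing $K$. We show that it is $K$-closed.

Let $xH$ have a finite $K$-orbit $\{x_1H,\dots,x_mH\}$, with $x_1=x$. For $t$ in a finite symmetric generating set of $K$, write $tx_i=x_{j(t,i)}h_{t,i}$ with $h_{t,i}\in H$. For large $n$, all the finitely many elements $h_{t,i}$ fix $p^n$. Then
$$Y_n=\{p^n,x_1p^n,\dots,x_mp^n\}$$
is $K$-invariant. By (2), for large $n$ every member of $Y_n$ is at distance less than $\kappa=\min(\eta,\Delta/2)$ from $y^n$.

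Fix such an $n$ and any $h\in G$. For $z\in Y_n$ and $k\in K$, the point $f_k(z_h)=(kz)_{kh}$ is less than $\kappa$ from $y^n_{kh}\in V$. So the $K$-trajectories of $p^n_h$ and $(xp^n)_h$ lie in $U$ and stay less than $\Delta$ apart. By expansivity, $(xp^n)_h=p^n_h$. Since $h$ was arbitrary, $x\in H$.

Thus $H$ is $K$-closed, so $H=G$. As $S$ is finite, $p^n$ is fixed by $G$ for large $n$. This contradicts Lemma 1.

### Necessity

Let $H\ne G$ be $K$-closed. Put $Z=G/H$, with base point $o=H$. Every point other than $o$ has an infinite $K$-orbit, so $Z$ is infinite. Let $|z|$ be the least word length of an element $h$ with $ho=z$, and put
$$w_n(z)=\min\{1,2^{|z|-n}\}.$$
For each $n$ we have $w_n=1$ outside a finite set, and $w_n(sz)\le2w_n(z)$ for $s\in S$.

On $\Omega=Z\times\mathbb N$, define the distance between distinct points by
$$d\big((z,n),(z',n')\big)=\begin{cases}\max\{w_n(z),w_n(z')\},&n=n',\\ 1,&n\ne n'.\end{cases}$$
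This is a complete ultrametric. Let $G$ act on the first coordinate. Each generator is $2$-Lipschitz. Take $U=\Omega$ and $V=\{o\}\times\mathbb N$.

*$K$ is expansive with $\Delta=1$.* Points in different layers $Z\times\{n\}$ are at distance $1$. Of two distinct points in the same layer, one has an infinite $K$-orbit. That orbit meets $\{w_n=1\}$, where the two points are at distance $1$.

*$K$ has shadowing on $V$.* The points of $V$ are fixed by $K$ and are at mutual distance $1$. So every $1$-pseudotrajectory of $K$ in $V$ is constant, and is a trajectory.

*$G$ does not have shadowing on $V$.* The constant family $y_h=(o,n)$ has errors at most $2^{1-n}$. Every $G$-orbit is a whole layer, and so contains a point at distance $1$ from $(o,n)$. Hence this family cannot be $1$-shadowed.

This proves the equivalence. For the last assertion of Theorem A, note that a unique periodic point of $g$ is fixed, and that in a transitive $G$-set a fixed point is the unique periodic point exactly when its stabilizer is $\langle g\rangle$-closed. ∎

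## 3. Linear actions

Let $\rho:G\to GL(E)$ be a representation on a finite-dimensional real normed space. The action on $E^G$ is now linear. It preserves $\ell^\infty=\ell^\infty(G,E)$, and $\|az\|_\infty\le\|\rho(a)\|\,\|z\|_\infty$.

We say that $y\in E^G$ has *bounded defect* if $ay-y\in\ell^\infty$ for all $a\in G$. It suffices to check this for $a\in S$.

**Lemma 2.** *Suppose $\rho(g)$ is hyperbolic, that is, it has no eigenvalue of modulus $1$. The following are equivalent.*

- *(a) The action has shadowing on $E$.*
- *(b) Every family with bounded defect is at finite distance from a trajectory.*
- *(c) Every family $y$ with bounded defect and $gy=y$ is a trajectory.*

*Moreover, if $G_0$ has finite index in $G$, then (b) holds for $G$ if and only if it holds for $G_0$.*

*Proof.* Let $E=E^s\oplus E^u$ be the hyperbolic splitting. The operator $1-g$ on $\ell^\infty$ has a bounded inverse, given by
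$$\sum_{k\ge0}g^k\ \text{ on }E^s\text{-valued functions},\qquad-\sum_{k\ge1}g^{-k}\ \text{ on }E^u\text{-valued functions}. \tag{3}$$

Rescaling gives (a)⇒(b). For (b)⇒(c), the difference between $y$ and the trajectory is bounded and $g$-fixed, hence zero.

For (c)⇒(a), let $y$ be a $\delta$-pseudotrajectory and put $z=(1-g)^{-1}(gy-y)$. Then $\|z\|_\infty\le C\delta$, with $C$ independent of $y$. The family $y+z$ is $g$-fixed and has bounded defect, so it is a trajectory.

Finally, let $T\ni1$ be a set of representatives of $G/G_0$. A family on $G_0$ with bounded defect extends to $G$ by $y_{tb}=\rho(t)y_b$, for $t\in T$ and $b\in G_0$. The extension has bounded defect, since $st=t'b'$ implies
$$y_{stb}-\rho(s)y_{tb}=\rho(t')\big(y_{b'b}-\rho(b')y_b\big).$$
So (b) passes to $G_0$. Conversely, suppose $y\in E^G$ has bounded defect and $y_b-\rho(b)v$ is bounded on $G_0$. Then
$$y_{tb}-\rho(tb)v=(y_{tb}-\rho(t)y_b)+\rho(t)(y_b-\rho(b)v)$$
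is bounded on $G$. ∎

## 4. Proof of Theorem B

**Part 1.** We use left-normed commutators, with $[x,y]=x^{-1}y^{-1}xy$. Let $H$ be $\langle g\rangle$-closed. If $[x,g^k]\in H$, then $x^{-1}g^kx\in H$, so $x\in H$ by (1). Applying this $r$ times gives $S\subset H$.

Suppose $g^k$ lies in a locally nilpotent normal subgroup. That subgroup also contains $[s,g^k]$, so a sufficiently long commutator $[s,g^k,\dots,g^k]$ is trivial. If the quotient is torsion, this applies to every $g$. Now use Theorem A.

**Part 2.** Let $g\in A\wr B$, and let $H$ be $\langle g\rangle$-closed. Some power $u=g^k$, $k\ge1$, lies in $\bigoplus_BA$ and has finite support. By (1), $H$ contains the centralizer of $u$. In particular, it contains the copy of $A$ at any site outside this support.

For all but finitely many $b\in B$, the supports of $u$ and $b^{-1}ub$ are disjoint. For such $b$, the element $b^{-1}ub$ commutes with $u$ and so lies in $H$. By (1), $b\in H$. Since $B$ is infinite, it follows that $B\subset H$. Hence $H=A\wr B$.

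**Part 3.** Virtually nilpotent groups are covered by Part 1. Assume from now on that $G$ is not virtually nilpotent.

*Linear groups.* We may assume $G\le GL_m(F)$ with $F$ a finitely generated field. Let $\mathbf G$ be the identity component of the Zariski closure of $G$ over $\overline F$. It is not nilpotent, and $G\cap\mathbf G$ is Zariski dense in it.

An element $x\in\mathbf G$ is *regular* if the multiplicity of $1$ as an eigenvalue of $\operatorname{Ad}x$ is minimal. We use the following facts [Bo, §12]. The regular elements form a dense open set. Each of them lies in exactly one Cartan subgroup. Cartan subgroups are nilpotent and have finite index in their normalizers.

Only finitely many roots of unity have degree at most $m^2$ over $F$. Indeed, their minimal polynomials have coefficients in the algebraic closure of the prime field in $F$, which is a number field or a finite field. Let $n$ be a common multiple of their orders.

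The set $\{x\in\mathbf G:x^n\text{ is regular}\}$ is open. It is nonempty, because a regular semisimple element has an $n$th root in a maximal torus. Choose $x\in G$ in this set and put $g=x^n$. The eigenvalues of $\operatorname{Ad}x$ have degree at most $m^2$ over $F$. So the only root of unity that can be an eigenvalue of $\operatorname{Ad}g$ is $1$. Thus every positive power of $g$ is regular.

Let $C$ be the Cartan subgroup containing $g$, and put $H=\{h\in G:hCh^{-1}=C\}$. If $h^{-1}g^kh\in H$, then a further power $h^{-1}g^lh$ lies in $C$. The regular element $g^l$ then lies in both $C$ and $hCh^{-1}$, so $h\in H$. Thus $H$ is $\langle g\rangle$-closed.

If $H=G$, then $C$ is normal in $\mathbf G$, so it has finite index and equals $\mathbf G$. This is impossible, since $\mathbf G$ is not nilpotent. By Theorem A, the shadowing lemma fails.

*Virtually solvable groups.* By a theorem of Groves, in the form given in [Br, Theorem 1.6 and §§4–5], a finite-index subgroup $G_0$ acts on a field $F$ by affine maps
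$$b\cdot x=\chi(b)x+\tau(b)$$
with image that is not virtually nilpotent. We may take $G_0$ normal in $G$ and $F$ finitely generated.

Some $\chi(b)$ has infinite order, since otherwise the image would be virtually abelian. By [T, Lemma 4.1], $F$ has an absolute value with $|\chi(b)|\ne1$. For $t\in G$, put
$$\varphi_t(b)=\log|\chi(tbt^{-1})|.$$
These are finitely many nonzero homomorphisms $G_0\to\mathbb R$. Since $\mathbb Z^r$ is not covered by finitely many hyperplanes, there is $g\in G_0$ on which none of them vanishes. Move the fixed point of $g$ in $F$ to $0$. Then $\tau(g)=0$, but $\tau\not\equiv0$ because the image is not abelian.

Let $\rho$ be the real representation of $G$ induced from the character $|\chi|$ of $G_0$. Its restriction to $G_0$ is the direct sum of the characters $e^{\varphi_t}$, for $t\in G/G_0$. So $\rho(g)$ is hyperbolic.

Choose a unit vector $v$ in the summand $|\chi|$, and put $y_b=|\tau(b)|\,v$ for $b\in G_0$. This choice is modelled on [OT, Theorem 2]. From $\tau(ab)=\chi(a)\tau(b)+\tau(a)$ we get
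$$\|y_{ab}-\rho(a)y_b\|\le|\tau(a)|.$$
Hence $y$ has bounded defect and $gy=y$. It is not a trajectory, since $y_1=0$ and $y\not\equiv0$. By Lemma 2, neither $G_0$ nor $G$ has shadowing. ∎

## 5. Proof of Theorem C(1)

Let $\rho(g)$ be hyperbolic. Expansivity is immediate, so it suffices to verify one of the conditions of Lemma 2. We may pass to a finite-index subgroup, replacing $g$ by a power.

### 5.1. Groups without free subsemigroups

The group $\rho(G)$ has no free subsemigroup on two generators either. By the Tits alternative [T] it is virtually solvable, and by Rosenblatt's theorem [R] it is then virtually nilpotent.

After passing to finite index, its Zariski closure is connected and nilpotent. Semisimple elements of such a group are central [Bo, 10.6]. So $\rho(G)$ commutes with the semisimple part of $\rho(g)$ and preserves $E^s$ and $E^u$. We treat these summands separately. Replacing $g$ by $g^{-1}$ if necessary, we may assume $\|\rho(g^n)\|\to0$.

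We verify (c) by the usual ping-pong argument for contractions (compare [Br, §2]). Let $y$ have bounded defect and $gy=y$. Suppose that $sy\ne y$ for some $s\in S$. Put $r=\|sy-y\|_\infty\in(0,\infty)$. Let $B$ and $B'$ be the closed $D$-balls of radius $r/3$ about $y$ and $sy$. They are disjoint.

For large $n$, the elements $a=g^n$ and $b=sg^ns^{-1}$ are $\frac14$-Lipschitz for $D$. They fix $y$ and $sy$, respectively. Therefore
$$a(B\cup B')\subset B,\qquad b(B\cup B')\subset B'.$$
So $a$ and $b$ generate a free subsemigroup of $G$, a contradiction.

### 5.2. Higher-rank lattices

We verify (b). The strategy of inducing to the ambient Lie group and using nonresonant roots is taken from [BRW].

Write $\Gamma$ for the lattice. Property (b) passes to quotients through which $\rho$ factors, by pulling back families. So we may assume that the ambient connected group $L$ is the group of real points of a simply connected algebraic group.

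Fix a right-invariant Riemannian metric on $L$, and put
$$|l|=\operatorname{dist}(1,l),\qquad r(x)=\min_{\gamma\in\Gamma}|x\gamma|.$$
The function $|\cdot|$ is symmetric and subadditive. We use three published results.

- **Margulis superrigidity** [Ma; Mo, §16.1]. After passing to finite index, $\rho(\gamma)=\pi(\gamma)c(\gamma)$. Here $\pi:L\to GL(E)$ is a continuous representation, and the $c(\gamma)$ lie in a compact group commuting with $\pi(L)$.
- **Undistortion** [LMR]. Word length in $\Gamma$ satisfies $|\gamma|_S\le C(1+|\gamma|)$.
- **Exponential decay of cusp volume** [KM, §5]. For some $\epsilon>0$, we have $\int_{L/\Gamma}e^{\epsilon r}<\infty$.

Choose a norm on $E$ invariant under the compact group. Then $\|\pi(\gamma)v\|=\|\rho(\gamma)v\|$ for all $v$. Also $\|\pi(l)\|\le e^{C|l|}$ for a suitable $C$.

**Step 1: passing to $L$.** Let $y\in E^\Gamma$ have bounded defect, and put $P(\gamma)=\rho(\gamma)^{-1}y_\gamma$. Telescoping along a word for $b\in\Gamma$ gives
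$$\big\|\pi(\gamma)\big(P(b\gamma)-P(\gamma)\big)\big\|=\|(b^{-1}y-y)_\gamma\|\le Ce^{C|b|_S}. \tag{4}$$

Choose a Borel fundamental domain $\mathcal F$ for $L/\Gamma$ on which $|x|=r(x)$. Write each $x\in L$ as $x=\sigma(x)[x]$, with $\sigma(x)\in\mathcal F$ and $[x]\in\Gamma$. Define
$$u(x)=\pi(x)P([x]).$$
Let $L$ act on measurable maps $z:L\to E$, modulo null sets, by $(lz)(x)=\pi(l)z(l^{-1}x)$.

We have $[l^{-1}x]=b[x]$, where $b=\sigma(l^{-1}x)^{-1}l^{-1}\sigma(x)\in\Gamma$ satisfies $|b|\le2r(x)+2|l|$. So (4) and undistortion give
$$\|(lu-u)(x)\|=\big\|\pi(\sigma(x))\,\pi([x])\big(P(b[x])-P([x])\big)\big\|\le C_l\,e^{C'r(x)}, \tag{5}$$
with $C'$ independent of $l$.

Choose $\theta\in(0,1]$ with $\theta C'\le\epsilon$. Let $\mathcal T$ be the vector space of measurable maps $z:L\to E$ with
$$I(z):=\int_{L/\Gamma}\ \sup_{\gamma\in\Gamma}\|z(x\gamma)\|^\theta\,d(x\Gamma)<\infty .$$
It is complete for the metric $I(z-z')$. Invariance of the measure gives $I(lz)\le\|\pi(l)\|^\theta I(z)$. By (5), $lu-u\in\mathcal T$ for all $l$. Hence $L$ preserves the affine space $u+\mathcal T$.

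Suppose $\pi(a)$ is hyperbolic. If $z\in\mathcal T$ takes values in its stable subspace, then $I(a^kz)$ decays exponentially as $k\to+\infty$. The same holds for the unstable subspace as $k\to-\infty$. So the series (3) invert $1-a$ on $\mathcal T$, and

$$a\text{ has exactly one fixed point in }u+\mathcal T. \tag{6}$$

**Step 2: a fixed point for $L$.** Let $\mathfrak l=\mathfrak l_0\oplus\bigoplus_\alpha\mathfrak l_\alpha$ be the restricted root decomposition of the Lie algebra of $L$, with respect to a maximal split abelian subalgebra $\mathfrak a$. Let $E=\bigoplus_\mu E_\mu$ be the restricted weight decomposition of $\pi$.

The eigenvalues of $\rho(g)$ and $\pi(g)$ have the same moduli. The hyperbolic part of $g$ in its real Jordan decomposition is conjugate to $\exp X_0$ for some $X_0\in\mathfrak a$. So these moduli are the numbers $e^{\mu(X_0)}$. In particular, **zero is not a weight**.

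Call $X\in\mathfrak a$ *good* if no weight vanishes on it. For good $X$, the elements $\exp X$ commute with each other and satisfy (6). So they all have the same fixed point $w\in u+\mathcal T$. By uniqueness, any element of $L$ commuting with one of them also fixes $w$.

Call a root *resonant* if it is proportional to a weight. If $\alpha$ is nonresonant, then $\ker\alpha$ contains a good element. Thus $w$ is fixed by $\exp\mathfrak l_0$, and by $\exp\mathfrak l_\alpha$ for each nonresonant $\alpha$. We check that these subspaces generate $\mathfrak l$.

Let $\alpha$ be resonant, with $t\alpha$ a weight. Then $\bigoplus_{j\in\mathbb Z}E_{(t+j)\alpha}$ is a nonzero module for an $\mathfrak{sl}_2$-triple associated with $\alpha$. The coroot $\alpha^\vee$ must have eigenvalue $0$ or $1$ on it. Since zero is not a weight, $\alpha/2$ is a weight. Weights are integral on coroots, so
$$\alpha\text{ resonant}\quad\Longrightarrow\quad\alpha(\beta^\vee)\in2\mathbb Z\ \text{ for every root }\beta. \tag{7}$$

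The restricted root system is irreducible of rank at least $2$. So there is a root $\beta$, not proportional to $\alpha$, with $\alpha(\beta^\vee)>0$. Since $\alpha(\beta^\vee)\beta(\alpha^\vee)\in\{1,2,3\}$, (7) forces
$$\alpha(\beta^\vee)=2,\qquad\beta(\alpha^\vee)=1.$$
Then $\alpha-\beta$ is a root, and $(\alpha-\beta)(\alpha^\vee)=1$. By (7), both $\beta$ and $\alpha-\beta$ are nonresonant.

In the $\mathfrak{sl}_2$-module $\bigoplus_j\mathfrak l_{\alpha+j\beta}$, the spaces $\mathfrak l_{\alpha-\beta}$ and $\mathfrak l_\alpha$ are the eigenspaces of $\beta^\vee$ for the eigenvalues $0$ and $2$. The raising operator maps the first onto the second. Hence $\mathfrak l_\alpha=[\mathfrak l_\beta,\mathfrak l_{\alpha-\beta}]$.

So the subspaces generate $\mathfrak l$, and their exponentials generate the connected group $L$. Therefore $L$ fixes $w$.

**Step 3: returning to $\Gamma$.** The function $x\mapsto\pi(x)^{-1}w(x)$ is almost everywhere invariant under each left translation. By Fubini's theorem, it is almost everywhere equal to a constant $v$. Since $u-w\in\mathcal T$, there is $x\in\mathcal F$ with
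$$\sup_{\gamma\in\Gamma}\|\pi(x)\pi(\gamma)(P(\gamma)-v)\|<\infty .$$
As $\pi(x)$ is a fixed invertible matrix, $\sup_\gamma\|y_\gamma-\rho(\gamma)v\|<\infty$. This is (b). ∎

## 6. Proof of Theorem C(2)

We use only that $G$ and its finite-index subgroups satisfy Theorem C(1), and hence condition (c) of Lemma 2.

Write $M=\Lambda\backslash N$, where $N$ is a simply connected nilpotent Lie group with lower central series $N=N_1\supset N_2\supset\cdots$. Under either hypothesis, $f_g$ is topologically conjugate to a hyperbolic automorphism. This is due to Franks and Manning [F, Mn] for Anosov diffeomorphisms, and to Hiraide [H] for topologically Anosov homeomorphisms of tori.

Conjugating the whole action, we may assume that $f_g$ is induced by a hyperbolic $A\in\operatorname{Aut}N$. Choose lifts $F_h:N\to N$ of the maps $f_h$, with $F_1=\mathrm{id}$ and $F_g=A$. We do not assume that they form an action. The maps $F_aF_h$ and $F_{ah}$ differ by a left translation, and left translations cancel in the expression $F(1)^{-1}F(x)$.

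**Step 1: the action is affine.** We show by induction on $i$ that
$$F_h(x)=c_h\,\alpha_h(x)\,u_h(x), \tag{8}$$
where $c_h\in N$, $\alpha_h\in\operatorname{Aut}N$, and $u_h:N\to N_i$ has relatively compact image. For $h\in\{1,g\}$ we always take $c_h=1$ and $u_h\equiv1$.

For $i=1$, define $\alpha_h$ on $\Lambda$ by $F_h(\lambda x)=\alpha_h(\lambda)F_h(x)$. By Malcev's theorem, it extends to an automorphism of $N$. The continuous map $u_h(x)=\alpha_h(x)^{-1}F_h(x)$ is $\Lambda$-invariant, so its image is compact.

Assume (8) for $i$, and compute modulo $N_{i+1}$. There the vector group $E_i=N_i/N_{i+1}$ is central, and we write it additively. Put $v_h(x)=u_h(x)-u_h(1)\in E_i$. Computing $F(1)^{-1}F(x)$ for $F=F_{ah}$ and for $F=F_aF_h$ gives
$$\alpha_{ah}(x)\cdot v_{ah}(x)=\alpha_a\alpha_h(x)\cdot\big(\alpha_av_h(x)+u_a(F_h(x))-u_a(F_h(1))\big).$$
Hence $x\mapsto\alpha_{ah}(x)^{-1}\alpha_a\alpha_h(x)$ is a bounded map into $E_i$. By centrality it is a homomorphism, so it is trivial. It follows that the $\alpha_h$ induce a representation $\rho_i$ on $E_i$, with $\rho_i(g)$ hyperbolic, and that
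$$v_{ah}(x)=\rho_i(a)v_h(x)+u_a(F_h(x))-u_a(F_h(1)).$$

For fixed $x$, the family $y_h=v_h(x)$ therefore has bounded defect and satisfies $gy=y$ and $y_1=0$. By (c), it vanishes. So $u_h(x)=m_hu_h'(x)$, where $m_h=u_h(1)$ and $u'_h$ has relatively compact image in $N_{i+1}$. Then
$$F_h(x)=(c_hm_h)\,\big(m_h^{-1}\alpha_h(x)m_h\big)\,u'_h(x),$$
which is (8) for $i+1$.

For large $i$ we obtain $F_h(x)=c_h\alpha_h(x)$. Thus $h\mapsto\alpha_h$ is a homomorphism, and
$$f_h(\xi x)=f_h(\xi)\,\alpha_h(x)\qquad(\xi\in M,\ x\in N). \tag{9}$$
Let $\rho(h)$ be the derivative of $\alpha_h$ on the Lie algebra $\mathfrak n$ of $N$.

**Step 2: shadowing.** Expansivity follows from that of $f_g$. Suppose shadowing fails. We may assume $g\in S$. Take $p^n$ from Lemma 1, with $K=\langle g\rangle$. For large $n$ we can write
$$p^n_{sh}=f_s(p^n_h)\exp\big(\delta_ne_n(s,h)\big),$$
where $0<\delta_n\to0$, $\sup_{s,h}\|e_n(s,h)\|=1$, and $e_n(g,h)=0$.

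Replacing $p^n$ by a right translate $(p^n_{hq})_h$ preserves these properties. So, after passing to a subsequence, we may assume that $e_n$ converges pointwise to some $e:S\times G\to\mathfrak n$, and that $\|e(s_0,1)\|\ge\frac12$ for some $s_0\in S$.

Fix a relation $s_m\cdots s_1=1$ and an element $h\in G$. By (9), the product
$$\prod_{j=1}^m\exp\Big(\delta_n\,\rho(s_m\cdots s_{j+1})\,e_n(s_j,s_{j-1}\cdots s_1h)\Big)$$
fixes $p^n_h$ under the right action of $N$. This product tends to $1$. Since $M$ is compact and $\Lambda$ is discrete, it equals $1$ for large $n$. Take logarithms, divide by $\delta_n$, and let $n\to\infty$. We get
$$\sum_{j=1}^m\rho(s_m\cdots s_{j+1})\,e(s_j,s_{j-1}\cdots s_1h)=0 .$$

This holds for every relation. Hence the rules $y_1=0$ and $y_{sh}=\rho(s)y_h+e(s,h)$ consistently define a family $y\in\mathfrak n^G$. It has bounded defect and satisfies $gy=y$. It is not a trajectory, because $e(s_0,1)\ne0$. This contradicts (c).

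**Step 3: a finite orbit.** We show by induction on $\dim N$ that the base point $\Lambda\in M$ has a finite orbit. By (9), the action descends to the torus $T=\Lambda N_2\backslash N$. There it has the form $x\mapsto\rho_1(h)x+b(h)$, where
$$b(ah)=b(a)+\rho_1(a)b(h),\qquad b(g)=0. \tag{10}$$

A solution $b:G\to T$ of (10) is determined by its values on $S$, and the solutions form a closed subgroup of $T^S$. A one-parameter subgroup of solutions gives an $E_1$-valued solution of (10). Such a solution has bounded defect, is $g$-fixed, and vanishes at $1$. By (c), it is zero. So the compact Lie group of solutions is finite.

Consequently $b$ has finite order, and the orbit of $0\in T$ is finite. Its stabilizer has finite index in $G$ and contains $g$. It acts affinely on the fibre $(\Lambda\cap N_2)\backslash N_2$, and $g$ acts there as a hyperbolic automorphism. The induction hypothesis completes the proof. ∎
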